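\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title{Explicit bounds for fractional moments of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all real $0<k\le 2$ and all large moduli, we show that the $2k$-th moment of $L(1/2,\chi)$ is asymptotically at least one third of the value predicted by Keating and Snaith. It is at most $5/4$ times that value for $k\le1$, and, over even characters, at most three times that value for $k\le 2$. The bounds are unconditional and uniform in $k$.
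\end{abstract}
\maketitle

\section{Introduction}

The order of magnitude of the low moments of $L$-functions is now well understood, but much less is known about the leading constants. For
$$I_k(T)=\int_0^T|\zeta(\hf+it)|^{2k}\,dt,$$
Keating and Snaith \cite{KS} conjectured that $I_k(T)\sim g_ka_kT(\log T)^{k^2}$. Here $a_k$ is an Euler product and
$$g_k=\frac{G(1+k)^2}{G(1+2k)},$$
where $G$ is the Barnes function. This order of magnitude is known for all real $0<k\le2$, by the work of Heap, Radziwi\l\l\ and Soundararajan \cite{HRS} and of Heap and Soundararajan \cite{HS}. Bounds with good explicit constants for non-integral $k$ were obtained on the Riemann Hypothesis by Conrey and Ghosh \cite{CG} and by Heath-Brown \cite{HB2}.

We study the corresponding problem in the conductor aspect. Let $q\not\equiv2\pmod 4$, and let $\E$ denote the mean over the primitive characters modulo $q$ of a given parity. Put
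$$\M_k(q)=\E\,|L(\hf,\chi)|^{2k},\qquad a_k(q)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{n\ge0}\frac{\chi_0(p^n)d_k(p^n)^2}{p^n},$$
where $\chi_0$ is the principal character and $d_k(n)$ are the coefficients of $\zeta(s)^k$. The Keating--Snaith conjecture for this family (see \cite{BK}) says that
$$\cR_k(q):=\frac{\M_k(q)}{g_ka_k(q)(\log q)^{k^2}}\longrightarrow 1\qquad(q\to\infty).$$

For prime $q$, and with the two parities taken together, Rudnick and Soundararajan \cite{RS} proved $\cR_k(q)\gg_k1$ for rational $k\ge1$. Chandee and Li \cite{CL} did the same for rational $0<k<1$. Heap and Soundararajan \cite{HS} and Gao \cite{Gao} extended this to all real $k>0$. The bound $\cR_k(q)\ll_k1$ is due to Heath-Brown \cite{HB3} for $1/k\in\mathbb N$, to Gao \cite{Gao} for $k\le1$, and to Gao and Zhao \cite{GZ} for $k\le 2$. Gao, Wu and Zhao \cite{GWZ} point out that their twisted fourth moment extends the last result to general moduli.

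None of these results gives a numerical value for the implied constant. We show that $\cR_k(q)$ lies within a small factor of $1$. In both theorems $q\to\infty$ through all $q\not\equiv 2\pmod4$, and $o(1)$ is uniform in $k$.

\begin{thm}\label{thm:lower}
For either parity,
$$\cR_k(q)\ge\begin{cases}3^{k-1}-o(1)&\text{if }0<k\le1,\\ 2/3-o(1)&\text{if }1\le k\le2.\end{cases}$$
\end{thm}

\begin{thm}\label{thm:upper}
For either parity and $0<k\le1$,
$$\cR_k(q)\le\min\big(5/4,\,e^{2k(1-k)}\big)+o(1).$$
For the even characters and $1\le k\le2$, we have $\cR_k(q)\le3+o(1)$.
\end{thm}

The bounds stated for either parity also hold for the mean over all primitive characters. The upper and lower constants both tend to the conjectured value as $k\to1^-$. For the mean absolute value, the proofs give
\begin{equation}\label{half}
0.68\le\frac{\E\,|L(\hf,\chi)|}{a_{1/2}(q)(\log q)^{1/4}}\le1.4
\end{equation}
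for all large $q$. The predicted limit is $g_{1/2}=1.14323\ldots$.

\begin{rmk}
We do not prove the conjectured asymptotic, and we prove nothing for $k>2$. As $k\to0^+$ with $q$ fixed, $\cR_k(q)$ tends to the proportion of $\chi$ with $L(1/2,\chi)\ne0$. Theorem \ref{thm:lower} with constant $1$ would therefore imply that almost no central values vanish. As it stands, it recovers the proportion $1/3$ of Iwaniec and Sarnak \cite{IS}. Larger proportions are known; see \cite{DP}.
\end{rmk}

\begin{rmk}
The last assertion of Theorem \ref{thm:upper} relies on the twisted fourth moment of \cite{GWZ}, which is stated there for even characters only. All other character averages in this paper need only the approximate functional equation and orthogonality.
\end{rmk}

As in \cite{CL,HRS,HS}, we compare $L(1/2,\chi)$ with Dirichlet polynomials that imitate its powers. Those papers apply H\"older's inequality to very short polynomials, which is costly for the constant. We instead construct a polynomial in $\chi$ and $\overline\chi$ that imitates $|L(1/2,\chi)|^z$ and is an entire function of the exponent $z$. We then interpolate in $z$, in the manner of Hirschman \cite{Hi} and Stein \cite{St}. Convexity theorems were used for fractional moments by Heath-Brown \cite{HB1,HB3}, but in the argument of the $L$-function. With interpolation in the exponent, the polynomial is never raised to a power higher than two. It may thus have length nearly $q^{1/2}$, and the rationality of $k$ plays no role.

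The next section reduces the theorems to three propositions.

\section{An outline of the proof}

Since $\cR_k(q)$ is continuous in $k$ and our estimates will be uniform, we may assume $k\ne1,2$. Write
$$L=L(\hf,\chi),\qquad \cL=\log q,\qquad \cL_q=\frac{\phi(q)}q\cL,\qquad N=a_k(q)\cL^{k^2}.$$
Then $N\asymp\cL_q^{k^2}\gg1$. For a positive rational $r=m/n$ in lowest terms, put $H(r)=mn$ and $\chi(r)=\chi(m)\overline\chi(n)$.

Given $\alpha,\beta\in\mathbb C$, define $b_p(l)$ by the expansion on $|\xi|=1$
\begin{equation}\label{bp}
\sum_{l\in\mathbb Z}b_p(l)\xi^l=\Big(1-\frac1p\Big)^{\alpha\beta}\Big(1-\frac{\chi_0(p)\xi}{\sqrt p}\Big)^{-\alpha}\Big(1-\frac{\chi_0(p)\xi^{-1}}{\sqrt p}\Big)^{-\beta}.
\end{equation}
For $r=\prod p^{l_p}$, set $b_{\alpha,\beta}(r)=\cL^{\alpha\beta}\prod_pb_p(l_p)$. The product is over all primes, and we shall see that it is entire in $\alpha$ and $\beta$. These coefficients model $L^\alpha\overline L{}^\beta$.

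Let $f(u)=(1-u/\theta)^\rho$ for $u<\theta$ and $f(u)=0$ otherwise. Let $\varphi$ be the probability density on $(1,2)$ proportional to $\exp(-1/((t-1)(2-t)))$. For small $\delta>0$, put $f_\delta(u)=\int f(u+\delta t)\varphi(t)\,dt$. With $\nu\in\{0,1\}$, our polynomial is
$$D_z(\chi)=\sum_rb_{\alpha,\beta}(r)\chi(r)f_\delta\Big(\frac{\log H(r)}{\cL}\Big),\qquad\alpha=\frac{z-\nu}2,\quad\beta=\frac{z+\nu}2.$$
It is supported on $H(r)\le q^{\theta-\delta}$. Borrowing the two-piece shape of the mollifier of Michel and VanderKam \cite{MV}, we also set
$$\widetilde D_z(\chi)=D_z(\chi)+\overline{\epsilon_\chi}\,D_z(\overline\chi),$$
where $\epsilon_\chi$ is the root number, so that $L(\hf,\chi)=\epsilon_\chi L(\hf,\overline\chi)$.

For $0<\lambda<1$, write
$$\av{F}{\lambda}=\frac{\sin\pi\lambda}{2\lambda}\int_{-\infty}^\infty\frac{F(\tau)\,d\tau}{\cosh\pi\tau+\cos\pi\lambda}.$$
Thus $\lambda\av{\cdot}{\lambda}$ is harmonic measure on the line $1+i\mathbb R$, seen from the point $\lambda$ of the strip $0<\Re z<1$. Testing it on the real parts of $z$, $z^3$ and $z^5$ gives
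\begin{equation}\label{moments}
\av1\lambda=1,\qquad\av{\tau^2}\lambda=\frac{1-\lambda^2}3,\qquad\av{\tau^4}\lambda=\frac{(1-\lambda^2)(7-3\lambda^2)}{15}.
\end{equation}
The following lemma takes the place of H\"older's inequality.

\begin{lemma}\label{lem:interp}
Let $j\in\{0,1\}$, $0<\lambda<1$ and $z_0=k-j-\lambda$. For each $\chi$, let $P_z(\chi)$ be entire in $z$ and at most $\exp(C(1+|z|)^C)$ in modulus on $k-j-1\le\Re z\le k-j$, for some $C$. Then
\begin{multline*}
\big(\E\,|L|^{2k-z_0}|P_{z_0}|\big)^2\le\M_k(q)\exp\Big((1-\lambda)\av{\log\E|L^jP_{k-j+i\tau}|^2}{1-\lambda}\\
+\lambda\av{\log\E|L^{j+1}P_{k-j-1+i\tau}|^2}{\lambda}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Choose $|\omega_\chi|=1$ with $\omega_\chi P_{z_0}(\chi)\ge0$. Put $F(z)=\E\,\omega_\chi|L|^{2k-z}P_z$, where characters with $L=0$ contribute zero. Hirschman's lemma (see \cite[Ch.~V, Lemma 4.2]{SW}) says that, for a holomorphic function of this growth in a strip, $\log|F(z_0)|$ is at most the integral of $\log|F|$ against harmonic measure on the boundary. On the line $\Re z=k-n$, with $n=j$ or $j+1$, Cauchy's inequality gives $|F(z)|^2\le\M_k(q)\,\E|L^nP_z|^2$.
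\end{proof}

We apply the lemma with four sets of parameters.
$$\begin{array}{c|l|c|c|c|c|c|c|c}
\text{case}&\text{purpose}&P_z&\nu&\rho&\theta&j&\lambda&z_0\\ \hline
\text{A}&\text{lower bound, }k<1&\widetilde D_z&1&1-k&1/2&0&1-k&2k-1\\
\text{B}&\text{lower bound, }k>1&D_z&0&0&1/2&0&2-k&2k-2\\
\text{C}&\text{upper bound, }k<1&D_z&0&1&1/2&0&k&0\\
\text{D}&\text{upper bound, }k>1&D_z&0&3&1/32&1&k-1&0
\end{array}$$
In case D the characters are even. From now on, $o(1)$ denotes a quantity that tends to zero, uniformly in $k$, when first $q\to\infty$ and then $\delta\to0$. This suffices because $\cR_k(q)$ does not depend on $\delta$.

In cases C and D we have $D_0=f_\delta(0)=1+o(1)$, so the left side in Lemma \ref{lem:interp} is $(1+o(1))\M_k(q)^2$. In the other two cases we bound it below using the next result.

\begin{prop}\label{prop:first}
In cases A and B respectively,
$$N^{-1}\E\,L\widetilde D_{2k-1}=2^{1-k}\Gamma(2-k)+o(1),\qquad N^{-1}\E\,|L|^2D_{2k-2}=\frac{4^{1-k}k}{\Gamma(2k)}+o(1).$$
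\end{prop}

On the line $z=k-n+i\tau$, put $\kappa=(\nu^2+|z|^2)/2$, $R=\rho+1+n(k-n)$ and
$$B_n(\tau)=\theta^{2n(k-n)+\kappa}\,\frac{\Gamma(\rho+1)^2}{|\Gamma(R+in\tau)|^2}\,\frac{\Gamma(2R-1)}{\Gamma(2R-1+\kappa)}.$$
We have $R\ge1$ on every line that we use. In cases A, B and C, define $J_0=B_0$ and
\begin{equation}\label{J1}
J_1=\frac{2^{2-2k-\kappa}\,\Gamma(\rho+1)^2\,\Gamma(2R)}{|\Gamma(R+1+i\tau)|^2\,\Gamma(2R+\kappa)}\Big((1+\rho)R+\frac{(R^2+\tau^2)\kappa}{2R-1}\Big),\qquad R=\rho+k.
\end{equation}
In case D, define $J_1=1.132\,B_1$ and $J_2=1.132\,B_2/12$.

\begin{prop}\label{prop:second}
In each case, for $n\in\{j,j+1\}$ and uniformly for $0<\lambda'<1$,
$$\av{\log\big(N^{-1}\E|L^nD_{k-n+i\tau}|^2\big)}{\lambda'}\le\av{\log J_n}{\lambda'}+o(1).$$
In case A the same holds with $\widetilde D$, $2J_0$ and $4J_1$ in place of $D$, $J_0$ and $J_1$.
\end{prop}

What remains is a calculation with Gamma functions. In each case put
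$$\Omega=(1-\lambda)\av{\log J_j}{1-\lambda}+\lambda\av{\log J_{j+1}}\lambda,$$
and in cases A and B respectively put
$$\Omega_A=2\log\Gamma(2-k)-k\log2-\Omega,\qquad\Omega_B=2\log\frac{4^{1-k}k}{\Gamma(2k)}-\Omega.$$
By Lemma \ref{lem:interp} and the two propositions, $\log(\M_k(q)/N)$ is at least $\Omega_A-o(1)$ in case A, at least $\Omega_B-o(1)$ in case B, and at most $\Omega+o(1)$ in cases C and D. Both theorems therefore follow from the next proposition.

\begin{prop}\label{prop:num}
We have $e^{\Omega_A}\ge3^{k-1}g_k$ and $e^{\Omega_B}\ge\frac23g_k$. In case C we have $e^\Omega\le\min(5/4,e^{2k(1-k)})g_k$, and in case D we have $e^\Omega\le3g_k$.
\end{prop}

Propositions \ref{prop:first} and \ref{prop:second} are proved in \S\ref{sec:diag} and \S\ref{sec:contour}. Proposition \ref{prop:num} is proved in \S\ref{sec:upper} and \S\ref{sec:lower}.

\section{The diagonal terms}\label{sec:diag}

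Let $W$ be $1$ plus the largest modulus of the parameters $\alpha,\beta$ in play. We write $K$ for any bound of the form $\exp(CW^C)$, where $C$ may depend on $\eps$ and $\delta$. Such losses are harmless, because Lemma \ref{lem:interp} integrates logarithms against an exponentially decaying weight.

We have $|d_\alpha(p^l)|\le W^l$. Hence, for $p\nmid q$ larger than a suitable multiple of $W^8$,
\begin{equation}\label{large}
\begin{gathered}
b_p(0)=1+O(W^4p^{-2}),\qquad b_p(l)\ll(W/\sqrt p)^{|l|},\\
b_p(1)=\alpha p^{-1/2}+O(W^3p^{-3/2}),\qquad b_p(-1)=\beta p^{-1/2}+O(W^3p^{-3/2}).
\end{gathered}
\end{equation}
For every $p$, Cauchy's estimate on $|\xi|=p^{\pm(1/2-\eps)}$ gives
\begin{equation}\label{small}
|b_p(l)|\le e^{O_\eps(W^2)}p^{-|l|(1/2-\eps)}.
\end{equation}
So $b_{\alpha,\beta}(r)$ is entire in $\alpha,\beta$. It vanishes unless $(H(r),q)=1$. Using \eqref{small} for $p\le(CW)^{8/\eps}$ and \eqref{large} beyond that point, we get
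$$|b_{\alpha,\beta}(r)|\le K\cL_q^{\Re(\alpha\beta)}H(r)^{-1/2+\eps}.$$

For $D_z$ with $|\Re z|\le2$ we have $\Re(\alpha\beta)=\Re(z^2-\nu^2)/4\le1$, however large $\Im z$ is. Thus the coefficients of $D_z$ are at most $Kq^\eps H(r)^{-1/2}$, and the growth condition of Lemma \ref{lem:interp} holds. A product of two such polynomials obeys the same coefficient bound. Indeed, if $m_1m_2/n_1n_2=m/n$ in lowest terms, then $m_1m_2=gm$ and $n_1n_2=gn$ for some $g\le q$, and we may apply the divisor bound and sum $1/g$.

The next lemma is the standard evaluation of the twisted first and second moments (compare \cite{IS}), arranged for polynomials indexed by rationals.

\begin{lemma}\label{lem:twist}
Let $P(\chi)=\sum c(r)\chi(r)$, where $|c(r)|\le H(r)^{-1/2}$ and $c$ is supported on $H(r)\le Y\le q$ with $(H(r),q)=1$. Up to errors $O(q^\eps(Y/q)^{1/4})$,
$$\E\,P=c(1),\qquad\E\,\epsilon_\chi P=0,\qquad\E\,LP=\sum_rc(r)b_{1,0}(1/r),$$
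$$\E\,|L|^2P=\sum_rc(r)b_{1,1}(1/r)\Big(1+\frac{c_q-\log H(r)}{\cL}\Big).$$
Here $c_q\ll\log\cL$ depends only on $q$ and the parity.
\end{lemma}

\begin{proof}
Let the parity be $\chi(-1)=(-1)^{\mathfrak a}$. For $(AB,q)=1$, the sum of $\chi(A)\overline\chi(B)$ over our characters is
\begin{equation}\label{orth}
\frac12\sum_\pm(\pm1)^{\mathfrak a}\sum_{d\mid(q,A\mp B)}\phi(d)\mu(q/d).
\end{equation}
In particular there are $\phi^*(q)/2+O(1)\gg q^{1-\eps}$ of them, where $\phi^*(q)$ counts all primitive characters.

If $A>B$, $AB\le Z$ and $A\mp B=ld$, then $1\le l\le2Z/(Bd)$ and $A\ge ld/2$. Summing over $l$, then $B$, then $d$, we obtain
\begin{equation}\label{off}
\sum_{\substack{AB\le Z\\A\ne B}}\frac{|\E\,\chi(A)\overline\chi(B)|}{\sqrt{AB}}\ll q^{\eps-1}\sqrt Z\log2Z.
\end{equation}
This proves the first formula.

For the second, open the Gauss sum in $\epsilon_\chi$ and use \eqref{orth}. Each $d$ and each sign leaves at most $q/d$ terms, so $\E\,\epsilon_\chi\chi(r)\ll q^{\eps-1/2}$. Also $\sum|c(r)|\ll\sqrt Y\log2Y$.

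For the third, the functional equation gives $L=\sum\chi(a)a^{-1/2}U(a/q^{1+\eps})+O(q^{-10})$, where $U$ is a fixed smooth cutoff equal to $1$ on $[0,1]$. Write $r=m/n$. By \eqref{off} and the divisor bound, the terms with $am\ne n$ contribute $O(q^\eps\sqrt{Y/q})$. The others give $\sum_nc(1/n)n^{-1/2}$, which is the stated main term.

For the last formula we use (see \cite[\S4]{CL})
$$|L|^2=2\sum_{a,b}\frac{\chi(a)\overline\chi(b)}{\sqrt{ab}}V\Big(\frac{ab}q\Big),\qquad V(y)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(\frac14+\frac{\mathfrak a+v}2)^2}{\Gamma(\frac14+\frac{\mathfrak a}2)^2}(\pi y)^{-v}\frac{dv}v.$$
The function $V$ is bounded and decays rapidly, so we may assume $ab\le q^{1+\eps}$ when $am\ne bn$. These terms again contribute $O(q^\eps\sqrt{Y/q})$. In the others $a=gn$ and $b=gm$, and moving the contour to $\Re v=-1/4$ gives
$$2\sum_{(g,q)=1}\frac1gV\Big(\frac{g^2H(r)}q\Big)=\frac{\phi(q)}q\Big(\log\frac q{H(r)}+c_q\Big)+O\Big(q^\eps\Big(\frac{H(r)}q\Big)^{1/4}\Big).$$
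Here $c_q=2\sum_{p\mid q}\frac{\log p}{p-1}+O(1)\ll\log\cL$. Finally, for $\alpha=\beta=1$ and $p\nmid q$ the function \eqref{bp} is a Poisson kernel. So $b_{1,1}(r)=\cL_qH(r)^{-1/2}$ when $(H(r),q)=1$.
\end{proof}

All our main terms come from one Euler product. Take pairs $(\alpha_i,\beta_i)$ for $1\le i\le m$, where $m\le6$, with $\sum\alpha_i=\sum\beta_i=k$. Define
$$\cZ(s_1,\dots,s_m)=\frac1N\sum_{r_1\cdots r_m=1}\ \prod_{i}b_{\alpha_i,\beta_i}(r_i)H(r_i)^{-s_i/\cL}.$$
Put $e_{il}=\alpha_i\beta_l+\alpha_l\beta_i$ and $Z_q(v)=L(1+v/\cL,\chi_0)/\cL_q$.

\begin{lemma}\label{lem:euler}
Let $q$ be large and let all $\Re s_i>-1$. The series $\cZ$ converges absolutely if $\Re(s_i+s_l)>0$ for all $i\ne l$, and then
\begin{equation}\label{Z}
\cZ(s_1,\dots,s_m)=\eta(s_1,\dots,s_m)\prod_{i<l}Z_q(s_i+s_l)^{e_{il}}.
\end{equation}
The function $\eta$ is holomorphic and bounded by $K$ in $\Re s_i>-1$. It tends to $1$ as $q\to\infty$, uniformly when $W$ and the $s_i$ are bounded.
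\end{lemma}

\begin{proof}
Note that $\sum\alpha_i\beta_i+\sum_{i<l}e_{il}=k^2$. The powers of $\cL$ and the primes dividing $q$ contribute $\cL_q^{\sum\alpha_i\beta_i}$ to $N\cZ$.

At a prime $p\nmid q$, the exponents of $p$ in the $r_i$ sum to zero, so their absolute values have an even sum. We may assume $\Re s_i/\cL\ge-1/8$. In the range of \eqref{large}, the local factor is therefore
$$1+\sum_{i<l}e_{il}\,p^{-1-(s_i+s_l)/\cL}+O(W^4p^{-3/2}).$$
The same expansion with absolute values, together with \eqref{small}, proves absolute convergence.

Let $\eta_p$ be the local factor multiplied by $\prod_{i<l}(1-p^{-1-(s_i+s_l)/\cL})^{e_{il}}$. Then $\eta_p=1+O(W^4p^{-3/2})$ in the range of \eqref{large}, and $|\eta_p|\le e^{O(W^2)}$ always, by \eqref{small}. When all $s_i=0$, the local factor is the mean over $|\xi|=1$ of the product of the functions \eqref{bp}. Hence
$$\eta_p(0)=\Big(1-\frac1p\Big)^{k^2}\int_0^1\Big|1-\frac{e^{2\pi it}}{\sqrt p}\Big|^{-2k}dt=\Big(1-\frac1p\Big)^{k^2}\sum_{n\ge0}\frac{d_k(p^n)^2}{p^n}.$$
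Thus $N=\cL_q^{k^2}\prod_{p\nmid q}\eta_p(0)$, and \eqref{Z} holds with $\eta=\prod_{p\nmid q}\eta_p/\eta_p(0)$. This product converges uniformly for bounded $W$, and each factor tends to $1$ as the $s_i/\cL$ tend to $0$.
\end{proof}

Since $\sum_{p\mid q}(\log p)/p\ll\log\cL$, we have
\begin{equation}\label{Zq1}
vZ_q(v)=1+O\Big(\frac{|v|\log\cL}{\cL}\Big)\qquad(\Re v\ge-1,\ |v|\le\sqrt{\cL}).
\end{equation}
For $\Re v\ge1/2$ the Euler product gives $\log Z_q(v)\ll\log\cL$. Combining the two estimates,
\begin{equation}\label{Zq2}
\log Z_q(v)\ll\log(2+|v|)\qquad(\Re v\ge\hf).
\end{equation}

\section{The contour integrals}\label{sec:contour}

For $\Re s>0$, let
$$\hat f(s)=\int_{-\infty}^\infty f_\delta(u)e^{su}\,du=\frac{\Gamma(\rho+1)e^{\theta s}}{\theta^\rho s^{\rho+1}}\int\varphi(t)e^{-\delta ts}\,dt.$$
The standard bound $|\varphi^{(n)}|\le C^{n+1}n!^2$ and integration by parts give $\hat f(s)\ll\exp(-c\sqrt{\delta|s|})$ on $\Re s=1$. For $\Re w\ge-\rho$, put
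$$f^{[w]}(u)=\frac{\theta^w\,\Gamma(\rho+1)}{\Gamma(\rho+w+1)}\Big(1-\frac u\theta\Big)^{\rho+w}\quad(u<\theta),$$
and $f^{[w]}(u)=0$ for $u\ge\theta$. Laplace inversion gives
\begin{equation}\label{inv}
\frac1{2\pi i}\int_{(1)}\hat f(s)s^{-w}e^{-su}\,ds=\int f^{[w]}(u+\delta t)\varphi(t)\,dt=:f^{[w]}_\delta(u).
\end{equation}

Fix $\delta$, and take $\eps$ small in terms of $\delta$. We apply Lemma \ref{lem:twist}, whose errors are then $O(Kq^{-\delta/4})$, and express each weight $f_\delta$ by \eqref{inv} with $w=0$. This produces an integral of $\cZ$, according to the following rules.
\begin{itemize}
\item A factor $D_z$ gives the pair $(\alpha,\beta)$ and a variable $s$, integrated against $\hat f(s)$.
\item A factor $\overline{D_z}$ gives the pair $(\bar\beta,\bar\alpha)$ and a variable $s'$, integrated against $\hat f(s')$.
\item A factor $L$ gives the pair $(1,0)$ and the variable $s_0=0$.
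\item A factor $|L|^2$ gives the pair $(1,1)$ and a variable $s_0$, to which we apply $1+c_q/\cL+\partial/\partial s_0$ at $s_0=0$. We compute this by Cauchy's formula on $|s_0|=1/2$.
\end{itemize}
In each application below, $\sum\alpha_i=\sum\beta_i=k$. By \eqref{Z} and \eqref{Zq2}, on these contours
$$|\cZ|\le K\big((2+|s|)(2+|s'|)\big)^{O(W^2)}.$$
The decay of $\hat f$ shows that the integrals are at most $K$. By \eqref{Zq1} and dominated convergence, we may replace $\cZ$ by $\prod_{i<l}(s_i+s_l)^{-e_{il}}$ in the limit $q\to\infty$, uniformly in $k$ and for bounded $z$.

\subsection{Proof of Proposition \ref{prop:first}}
The functional equation gives
\begin{equation}\label{sym}
L\widetilde D_z=L(\hf,\chi)D_z(\chi)+L(\hf,\overline\chi)D_z(\overline\chi),
\end{equation}
so $\E\,L\widetilde D_z=2\E\,LD_z$. In case A the pairs are $(1,0)$ and $(k-1,k)$. The limiting integrand is $\hat f(s)s^{-k}$, so $N^{-1}\E\,L\widetilde D_{2k-1}$ tends to $2f_\delta^{[k]}(0)$.

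In case B the pairs are $(1,1)$ and $(k-1,k-1)$. So $N^{-1}\E\,|L|^2D_{2k-2}$ tends to $f_\delta^{[2k-2]}(0)-(2k-2)f_\delta^{[2k-1]}(0)$. Letting $\delta\to0$ gives the stated values. \qed

\subsection{The mean squares}
Let $z=k-n+i\tau$. We claim that $N^{-1}\E|L^nD_z|^2$ is at most $K$, and that as $q\to\infty$ it tends to
\begin{equation}\label{limit}
A_{n,\delta}(\tau)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\frac{\hat f(s)\hat f(s')\,Q_n}{(s+s')^{\kappa}\,s^{nz}\,(s')^{n\bar z}}\,ds\,ds',
\end{equation}
uniformly in $k$ and for bounded $\tau$. Here
$$Q_0=1,\qquad Q_1=1-\frac zs-\frac{\bar z}{s'},\qquad Q_2=\frac{Q_1^4}{12}+\frac{Q_1}3\Big(\frac z{s^3}+\frac{\bar z}{(s')^3}\Big).$$
For $n=0,1$ this follows from the rules above. Indeed, the exponent linking $D_z$ to $\overline{D_z}$ is $|\alpha|^2+|\beta|^2=\kappa$, and those linking $|L|^2$ to them are $z$ and $\bar z$.

The value $n=2$ occurs only in case D. Here we use Theorem 1.1 of \cite{GWZ}, which we now state. Let $(l,m)=(lm,q)=1$, and let $Z_{l,m}(v_1,\dots,v_4)$ be the meromorphic continuation of
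$$\sum_{\substack{ln_1n_2=mn_3n_4\\(n_i,q)=1}}\ \prod_{i=1}^4n_i^{-1/2-v_i}.$$
(In \cite{GWZ} this is written as an Euler product.) Put $X(v)=(q/\pi)^{-v}\Gamma(\frac14-\frac v2)/\Gamma(\frac14+\frac v2)$. There is $0<\eta_0\le1$ such that, for $|v_i|<\eta_0/\cL$,
\begin{multline*}
\frac2{\phi^*(q)}\sum_{\chi}L(\hf+v_1,\chi)L(\hf+v_2,\chi)L(\hf-v_3,\overline\chi)L(\hf-v_4,\overline\chi)\chi(l)\overline\chi(m)\\
=\sum_{\{a,b\}}\frac{X(v_1)X(v_2)}{X(v_a)X(v_b)}Z_{l,m}(v_a,v_b,-v_{a'},-v_{b'})+O\big(q^{-1/20+\eps}(l+m)^{3/10}\big).
\end{multline*}
The first sum is over even primitive characters. The second is over the six two-element subsets of $\{1,2,3,4\}$, and $\{a',b'\}$ is the complement of $\{a,b\}$.

Take $v_a=c_a/\cL$ on the torus $|c_a|=a\eta_0/10$, and sum against the coefficients of $|D_z|^2$. These are supported on $lm\le Y=q^{1/16-2\delta}$, so the total error is at most $Kq^{-1/20+\eps}Y^{4/5}\le Kq^{-\delta}$.

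Each main term gives an integral of $\cZ(c_a,c_b,-c_{a'},-c_{b'},s,s')$, with the pairs
$$(1,0),\ (1,0),\ (0,1),\ (0,1),\ (z/2,z/2),\ (\bar z/2,\bar z/2).$$
This identity is clear when the first four arguments have positive real part. It extends to our torus by \eqref{Z}, because the exponents linking two of those arguments are $0$ or $1$. The $c_a$ are separated on the torus, so the bound $K$ and the passage to the limit hold as before.

Put $\Phi(c)=(s+c)^{-z/2}(s'+c)^{-\bar z/2}$ and $\Psi(c)=e^c\Phi(c)/\Phi(-c)=\sum\Psi_ic^i$. In the limit, the six terms add up to
\begin{equation}\label{six}
\frac{e^{-c_1-c_2}}{(s+s')^{\kappa}}\prod_{a=1}^4\Phi(-c_a)\sum_{\{a,b\}}\frac{\Psi(c_a)\Psi(c_b)}{(c_a-c_{a'})(c_a-c_{b'})(c_b-c_{a'})(c_b-c_{b'})}.
\end{equation}
Following \cite{CFKRS}, we use the residue theorem to write the last sum as
$$-\frac12\,\frac1{(2\pi i)^2}\oint\oint_{|u_1|=|u_2|=3/4}\frac{(u_1-u_2)^2\Psi(u_1)\Psi(u_2)}{\prod_{a}(u_1-c_a)(u_2-c_a)}\,du_1\,du_2.$$
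This is holomorphic in $|c_a|<3/4$ and equals $\Psi_2^2-\Psi_1\Psi_3$ at the origin. Since
$$\log\Psi(c)=Q_1c-\Big(\frac z{s^3}+\frac{\bar z}{(s')^3}\Big)\frac{c^3}3+O(c^5),$$
that value is $Q_2$. Both \eqref{six} and the shifted moment are holomorphic in the $c_a$, so averaging over the torus proves the claim for $n=2$.

\subsection{Proof of Proposition \ref{prop:second}}
Let $d\sigma=u^{\kappa-1}du/\Gamma(\kappa)$, so that $(s+s')^{-\kappa}=\int_0^\infty e^{-(s+s')u}\,d\sigma$. By \eqref{inv}, a monomial $s^{-a}(s')^{-b}$ of $Q_n$ contributes
$$\int_0^\theta f_\delta^{[nz+a]}\,\overline{f_\delta^{[nz+b]}}\,d\sigma$$
to \eqref{limit}. Uniformly in $\kappa>0$, the measure $\sigma$ has bounded mass on $[0,\theta]$ and bounded density on $[\theta/2,\theta]$. Since $R\ge1$, the integrand is at most $e^{O(1+|\tau|)}$, independently of $\delta$. For bounded $\tau$, the effect of the smoothing on $[0,\theta-\sqrt\delta]$ tends uniformly to zero with $\delta$.

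So $A_{n,\delta}\le e^{O(1+|\tau|)}$, and $A_{n,\delta}$ tends to the corresponding unsmoothed expression $A_n$, uniformly in $k$ and for bounded $\tau$. To evaluate $A_n$ we use
$$\int_0^\theta\Big(1-\frac u\theta\Big)^ad\sigma=\frac{\theta^\kappa\,\Gamma(a+1)}{\Gamma(a+1+\kappa)},\qquad f^{[w+1]}(u)=\frac{\theta-u}{\rho+w+1}f^{[w]}(u).$$
These give $\int|f^{[nz]}|^2d\sigma=B_n$. Hence $A_0=B_0$ and
$$A_1=B_1\Big(1-\frac{2\theta(2R-1)}{2R-1+\kappa}\,\Re\frac z{R+i\tau}\Big).$$
For $\theta=1/2$ this equals \eqref{J1}, because $z=R+i\tau-(1+\rho)$.

In case D it is at most $(1+2\theta)B_1\le J_1$. For $n=2$ we have $R=2k$, so $|R+2i\tau|\ge2\max(1,|z|)$. Each further factor $1/s$ or $1/s'$ multiplies the modulus of the integrand by at most $\theta/|R+2i\tau|$. Therefore
$$12A_2\le\big((1+\theta)^4+(1+\theta)\theta^3\big)B_2\le1.132\,B_2.$$
Thus $A_n\le J_n$ in all cases.

It remains to take logarithms. The weight in $\av\cdot{\lambda'}$ is $O(e^{-\pi|\tau|})$ for $|\tau|\ge1$, uniformly in $\lambda'$. For $\eps_1>0$, the function $\log(\eps_1+x)$ is Lipschitz and bounded below on $x\ge0$. Our bounds, first $K$ and then $e^{O(1+|\tau|)}$, therefore justify both limits, and
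$$\av{\log\big(\eps_1+N^{-1}\E|L^nD_z|^2\big)}{\lambda'}\le\av{\log(\eps_1+J_n)}{\lambda'}+o(1).$$
Since $|\log J_n|\ll(1+|\tau|)^3$ uniformly in $k$, we may let $\eps_1\to0$.

Finally, \eqref{sym} gives $\E|L\widetilde D_z|^2\le4\E|LD_z|^2$, and the second formula of Lemma \ref{lem:twist} gives $\E|\widetilde D_z|^2=2\E|D_z|^2+O(Kq^{-\delta/4})$. So the same argument applies to $\widetilde D_z$. \qed

\section{The upper bounds}\label{sec:upper}

We first collect the facts needed here and in \S\ref{sec:lower}. Let $\psi=\Gamma'/\Gamma$, so that $\psi(2)=0.422784\ldots$ and $\psi'(2)=0.644934\ldots$. For $y,y'>0$, convexity and the product formula give
\begin{equation}\label{gam}
\log\frac{\Gamma(y')}{\Gamma(y)}\ge\psi(y)(y'-y),\qquad\log\frac{\Gamma(y)^2}{|\Gamma(y+i\tau)|^2}\le\psi'(y)\tau^2.
\end{equation}
We also use $\psi'(y)\le1/(y-\hf)$ for $y>\hf$.

By \eqref{moments}, the mean of $\kappa$ over both lines, weighted as in $\Omega$, is $(\nu^2+z_0^2)/2+\lambda(1-\lambda)$. This determines the power of $\theta$ in $e^\Omega$. On a line where $\kappa=(a^2+\tau^2)/2$ with $0<a<1$, we have
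\begin{equation}\label{kap}
\av\kappa{1-a}=\frac{a(1+a)}3,\qquad\av{(R^2+\tau^2)\kappa}{1-a}=\frac{a(1+a)(5R^2+4-a^2)}{15}.
\end{equation}

\begin{lemma}\label{lem:g}
Write $\log g_k=k^2(1-k)h(k)$ and $\log\big(\Gamma(1+2k)/\Gamma(1+k)^2\big)=k^2h_1(k)$. On $k\ge0$, the functions $h$ and $h_1$ are positive, $h$ and $k^2h$ are convex, and $kh$, $1/h$ and $1/h_1$ are concave. Moreover
$$h(0)=2-\psi(2),\quad h(\hf)=1.0709\ldots,\quad h(1)=2\psi(2),\quad h(2)=\tfrac14\log12,$$
and $h_1(0)=\pi^2/6$, $h_1(1)=\log2$.
\end{lemma}

\begin{proof}
The formula for $G'/G$ and the duplication formula give
$$(\log g_k)'=2k\big(1-\log4-\psi(k+\hf)\big).$$
Since $g_0=g_1=1$, it follows that
$$h(k)=\sum_{n\ge0}\int_0^1\frac{2t^2\,dt}{(n+\frac12+t)(n+\frac12+kt)}.$$
The product formula for $\Gamma$ gives
$$h_1(k)=\sum_{n\ge1}\Big(\int_0^{2/n}-2\int_0^{1/n}\Big)\frac{v\,dv}{1+kv}=\int_0^2\Big(\Big\lfloor\frac2v\Big\rfloor-2\Big\lfloor\frac1v\Big\rfloor\Big)\frac{v\,dv}{1+kv}.$$
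So both are integrals of $1/(1+kv)$ against positive measures on $v\ge0$. This gives the assertions about $h$, $kh$ and $k^2h$. Cauchy's inequality gives $2h'^2\le hh''$, so $1/h$ is concave, and likewise $1/h_1$. The special values follow from the formula for $(\log g_k)'$, from $g_{1/2}=1.14323\ldots$ and $g_2=1/12$, and from the definition of $h_1$.
\end{proof}

\subsection{The case $k<1$}
In case C put $\ell=1-k$. We have $J_0=2^{-\kappa}\Gamma(3)/\Gamma(3+\kappa)$, and $R=1+k$ in \eqref{J1}. By \eqref{kap}, the last factor of \eqref{J1} has mean
$$2(1+k)\Big(1+\frac{2\ell(4-k^2)}{15(1+2k)}\Big).$$
Using \eqref{gam}, \eqref{kap} and $\log(1+t)\le t$, we get $\Omega-\log g_k\le k\ell\,T(k)$, where
\begin{align*}
T(k)={}&\log2-\psi(3)\frac{1+k}3+U(k)+\psi'(2+k)\frac{1+k}3\\
&-\psi(2+2k)\frac{2-k}3+\frac{2(4-k^2)}{15(1+2k)}-kh(k)
\end{align*}
and
$$U(k)=\frac1\ell\log\frac{2(1+k)}{\Gamma(2+k)^2}=\frac1\ell\int_k^1\Big(2\psi(2+t)-\frac1{1+t}\Big)dt.$$
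The integrand is concave, hence so is $U$. Its tangent at $k=1/2$ gives $U(k)\le0.7397+0.6377k$. Similarly,
$$\psi'(2+k)\frac{1+k}3\le\frac{1+k}{3(k+3/2)}\le\frac14+\frac{k-1/2}{24}.$$
Therefore
$$T(k)\le1.355+0.372k-\psi(2+2k)\frac{2-k}3+\frac{2(4-k^2)}{15(1+2k)}-kh(k),$$
and every term on the right, taken with its sign, is convex on $[0,1]$.

The concavity of $1/h$ gives $1/h(\frac14)\le\frac3{2h(1/2)}-\frac1{2h(1)}<0.81$. So at $k=0,\frac14,\frac12,1$ the right side is less than $1.61$, $1.08$, $0.8$ and $0.6$ respectively. In particular $T<2$. Bounding by chords, we find
$$k\ell\,T(k)\le\begin{cases}k\ell(1.61-2.12k)\le0.203&\text{on }[0,\frac14],\\ k\ell(1.36-1.12k)\le0.221&\text{on }[\frac14,\frac12],\\ 0.8\,k\ell\le0.2&\text{on }[\frac12,1].\end{cases}$$
Since $\log(5/4)>0.223$, this proves Proposition \ref{prop:num} in case C. The upper bound in \eqref{half} follows from $e^{0.2}g_{1/2}<1.4$.

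\subsection{The case $k>1$}
In case D put $x=k-1$ and $y=2-k$. The line $n=1$ has weight $y$ and $R=4+x$. The line $n=2$ has weight $x$ and $R=4-2y=2+2x$. By \eqref{gam} and \eqref{kap},
\begin{align*}
\Omega\le{}&\log1.132+xy\log32-x\log12+2y\log\frac{\Gamma(4)}{\Gamma(4+x)}+2x\log\frac{\Gamma(4)}{\Gamma(4-2y)}\\
&+\frac{xy}3\Big((1+y)\psi'(4)+4(1+x)\psi'(2+2x)-(1+x)\psi(7)-(1+y)\psi(3)\Big).
\end{align*}
The last bracket is at most $2\psi'(4)+\frac83-\psi(7)-2\psi(3)<-0.48$. Since $\psi$ is increasing and concave, the two Gamma quotients contribute at most $xy(2\psi(4)-4\psi'(4)y)$. The convexity of $k^2h$ gives
$$-x\log12-\log g_k=x\big(k^2h(k)-\log12\big)\le-xy\big(\log12-2\psi(2)\big).$$
Altogether,
$$\Omega-\log g_k\le0.124+y(1-y)(4.18-1.13y)\le0.124+0.91<\log3.$$
This proves Proposition \ref{prop:num} in case D.

\section{The lower bounds}\label{sec:lower}

\subsection{The case $k<1$}
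In case A put $\ell=1-k$. Then
$$J_0=\frac{2^{-\kappa}\,\Gamma(1+2\ell)}{\Gamma(1+2\ell+\kappa)},\qquad J_1=\frac{2^{2\ell-\kappa}\,\Gamma(1+\ell)^2\big(1+\ell+(1+\tau^2)\kappa\big)}{|\Gamma(2+i\tau)|^2\,\Gamma(2+\kappa)}.$$
On the line $n=0$, \eqref{moments} gives $\av{1+2\ell+\kappa}k=2+t$, where $t=\ell(4+\ell)/3$. On the line $n=1$ it gives
$$\av\kappa\ell=1-\frac{1-\ell^2}3,\qquad\av{1+\ell+(1+\tau^2)\kappa}\ell=3-k+\frac{1-\ell^4}{15}.$$
We apply Jensen's inequality to $\log\Gamma$ on the first line. On the second we use \eqref{gam} and $\log u\le\log3+(u-3)/3$. This yields
\begin{equation}\label{OA}
\begin{split}
\Omega_A\ge{}&-\ell^2\log2+k\big(\log\Gamma(2+t)-\ell^2h_1(\ell)\big)\\
&+\ell\Big(\log\frac23-\big(\psi'(2)+\psi(3)\big)\frac{1-\ell^2}3+\frac k3-\frac{1-\ell^4}{45}\Big).
\end{split}
\end{equation}
At $k=1/2$ the right side is $-0.3822\ldots>\log0.68$, which proves the lower bound in \eqref{half}.

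For general $k$, note that $(\log\Gamma(2+t)-\psi(2)t)/t^2$ is decreasing, because $\psi'$ is. Comparing with $t=2$ gives $\log\Gamma(2+t)\ge\psi(2)t+0.2365t^2$. Also $1-\ell^4\le k(1+3\ell)$. Substituting these in \eqref{OA}, we obtain
$$\frac{\Omega_A+\ell\log3-\log g_k}{k\ell}\ge1.045-0.028\ell+0.21\ell^2-\ell h_1(\ell)-kh(k).$$
By Lemma \ref{lem:g}, the functions $1/h_1$ and $1/h$ lie above their chords on $[0,1]$. So
$$\ell h_1(\ell)+kh(k)\le\frac\ell{0.607+0.835\ell}+\frac k{0.634+0.548k}\le0.998+0.14\ell.$$
In the last step we bounded a concave function by its tangent at $\ell=1/3$. We are left with $0.047-0.168\ell+0.21\ell^2$, which has negative discriminant and so is positive. Hence $e^{\Omega_A}\ge3^{k-1}g_k$.

\subsection{The case $k>1$}
In case B put $x=k-1$ and $y=2-k$. The line $n=0$ has weight $x$, and on it
$$J_0=\frac{2^{-\kappa}}{\Gamma(1+\kappa)},\qquad\av\kappa x=2-\frac{y(4+x)}3.$$
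The line $n=1$ has weight $y$ and $R=k$. By \eqref{kap}, the last factor of \eqref{J1} has mean
$$k\Big(1+\frac{x(4x^2+10x+9)}{15(1+2x)}\Big)\le k\Big(1+\frac{3x}5\Big).$$
The recurrence for $G$ gives $g_k=g_x(1+2x)\Gamma(k)^2/\Gamma(2k)^2$. With \eqref{gam}, we obtain
\begin{align*}
\Omega_B-\log\frac{2g_k}3\ge{}&\log\frac{3(1+x)^2}{4(1+2x)}-\big(2x\log\Gamma(1+x)+\log g_x\big)\\
&+y\Big((1+x)\log2-\psi(3)\frac{x(4+x)}3+\log(1+x)\\
&\qquad-\psi'(2+x)\frac{x(2-x)}3+\psi(2+2x)\frac{x(1+x)}3-\frac{3x}5\Big).
\end{align*}
The first term vanishes at $x=1$ and has derivative at most $2/(3+2\sqrt2)$. So it is at least $-0.35y$.

Next, $-\log\Gamma(1+x)/(xy)$ is the second divided difference of $\log\Gamma$ at $1$, $1+x$, $2$. It decreases in $x$ to the limit $\psi(2)=h(1)/2$. With the convexity of $h$, this gives
$$2x\log\Gamma(1+x)+\log g_x\le x^2y\big(h(x)-h(1)\big)\le x^2y^2\big(h(0)-h(1)\big)\le0.11y.$$

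In the remaining terms we use the chord bounds
$$\log(1+x)\ge x\log2,\qquad\psi'(2+x)\le\psi'(2)-\frac x4,\qquad\psi(2+2x)\ge\psi(2)+\frac{5x}6.$$
Collecting terms, and then using $x^3\ge x^2-x/4$, we get
\begin{align*}
\frac1y\Big(\Omega_B-\log\frac{2g_k}3\Big)&\ge0.233-0.734x+0.492x^2+0.194x^3\\
&\ge0.233-0.783x+0.686x^2.
\end{align*}
This quadratic also has negative discriminant. The proof of Proposition \ref{prop:num}, and hence of both theorems, is complete. \qed

\begin{thebibliography}{99}

\bibitem{BK} H. M. Bui and J. P. Keating, \emph{On the mean values of Dirichlet $L$-functions}, Proc. London Math. Soc. \textbf{95} (2007).

\bibitem{CL} V. Chandee and X. Li, \emph{Lower bounds for small fractional moments of Dirichlet $L$-functions}, Int. Math. Res. Not. (2013); arXiv:1201.5682.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005).

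\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{On mean values of the zeta-function}, Mathematika \textbf{31} (1984).

\bibitem{DP} B. Durkan and A. Pearce-Crump, \emph{Central non-vanishing of Dirichlet $L$-functions}, arXiv:2609.06167.

\bibitem{Gao} P. Gao, \emph{Bounds for moments of Dirichlet $L$-functions to a fixed modulus}, arXiv:2103.00149.

\bibitem{GWZ} P. Gao, X. Wu and L. Zhao, \emph{The mollified fourth moment of Dirichlet $L$-functions}, arXiv:2509.24690.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Upper bounds for moments of Dirichlet $L$-functions to a fixed modulus}, arXiv:2504.17905.

\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan, \emph{Sharp upper bounds for fractional moments of the Riemann zeta function}, Q. J. Math. \textbf{70} (2019).

\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika \textbf{68} (2022).

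\bibitem{HB1} D. R. Heath-Brown, \emph{Fractional moments of the Riemann zeta-function}, J. London Math. Soc. \textbf{24} (1981).

\bibitem{HB2} D. R. Heath-Brown, \emph{Fractional moments of the Riemann zeta-function, II}, Quart. J. Math. Oxford \textbf{44} (1993).

\bibitem{HB3} D. R. Heath-Brown, \emph{Fractional moments of Dirichlet $L$-functions}, Acta Arith. \textbf{145} (2010).

\bibitem{Hi} I. I. Hirschman, Jr., \emph{A convexity theorem for certain groups of transformations}, J. Analyse Math. \textbf{2} (1953).

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{Dirichlet $L$-functions at the central point}, in Number Theory in Progress, Vol. 2, de Gruyter, 1999.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000).

\bibitem{MV} P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point}, J. Number Theory \textbf{81} (2000).

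\bibitem{RS} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of $L$-functions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005).

\bibitem{St} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956).

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
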